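\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\one{\mathbf{1}}
\def\lest{\leq_{\rm st}}
\def\lelr{\leq_{\rm lr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Domination and bias of the Fleming-Viot approximation for a birth and death process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first derive monotonicity estimates for a birth and death process conditioned on survival. We then apply them to the associated Fleming-Viot particle system, assuming only that a quasi-stationary distribution exists. Our main result is that, for every number $N\geq2$ of particles, the mean of the empirical stationary distribution is stochastically smaller than the minimal quasi-stationary distribution $\rho$. This gives optimal moment bounds, and convergence for every $\rho$-integrable test function. We also show that the total variation bias always has the same order as the bias of the rebirth rate. It is $O(1/N)$ if and only if the principal eigenfunction belongs to $L^2(\rho)$, and we compute its leading term in that case.
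\end{abstract}

\section{Introduction}

Let $X$ be a birth and death process on $\N=\{0,1,\ldots\}$ which is absorbed at $0$ at an almost surely finite time $T_0$. As soon as $X$ has a quasi-stationary distribution, the limit
\begin{align*}
\rho=\lim_{t\to\infty}\P_x(X_t\in\cdot\mid t<T_0)
\end{align*}
exists and is the same for all $x\in\N^*=\{1,2,\ldots\}$. It is called the \textit{minimal quasi-stationary distribution}. Section~\ref{sec:QSD} recalls the facts that we need about $\rho$ and establishes some inequalities for the conditioned process.

\medskip\noindent
In Section~\ref{sec:FV} we study the approximation of $\rho$ by the empirical stationary distribution $\cX^N$ of a \textit{Fleming-Viot type particle system}. Villemonais~\cite{V} proved that $\cX^N$ exists for large $N$ and converges to $\rho$ when $X$ satisfies a Lyapunov condition or has a unique quasi-stationary distribution. In the first case he also bounded the corresponding Lyapunov moment. Without either assumption, we prove that
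\begin{align*}
\E\,\cX^N(\phi)\leq\rho(\phi)\quad\text{for all $N\geq2$ and all non-decreasing $\phi\geq0$,}
\end{align*}
and that $\cX^N(\phi)\to\rho(\phi)$ in $L^1$ for all $\phi\in L^1(\rho)$. We then give non-asymptotic bounds on the bias $\|\E\cX^N-\rho\|_{TV}$, and a necessary and sufficient condition for it to be of order $1/N$. The proofs rest on a representation of the $N$ particles as an i.i.d.\ sample from a measure-valued diffusion.

\medskip\noindent
Section~\ref{sec:ex} treats linear, logistic and constant rates. For the linear process simulated in~\cite{V}, the bias is equivalent to $1/(2N)$, which explains the decay observed there.

\section{Quasi-stationary distributions and monotonicity}
\label{sec:QSD}

The birth and death rates $b_i,d_i$, $i\geq1$, are positive and satisfy $\sum_n\frac{d_1\cdots d_n}{b_1\cdots b_n}=\infty$, so that $X$ does not explode and is absorbed almost surely. Functions on $\N^*$ are extended by $f(0)=0$, and we set
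\begin{gather*}
\cL f(i)=b_i(f(i+1)-f(i))+d_i(f(i-1)-f(i)),\qquad \kappa=d_1\one_{\{1\}}=-\cL\one,\\
P_tf(x)=\E_x(f(X_t)),\qquad C_t=P_t\one,\qquad \Phi_t\mu=\frac{\mu P_t}{\mu(C_t)}.
\end{gather*}
Thus $\Phi_t\mu=\P_\mu(X_t\in\cdot\mid t<T_0)$. We write $\|\mu\|_{TV}=\sum_i|\mu(i)|$ and $\mu(>k)=\sum_{i>k}\mu(i)$.

The semi-group $P_t$ is reversible with respect to the measure $\pi$ given by $\pi_1=1$ and $\pi_{k+1}d_{k+1}=\pi_kb_k$. Define the polynomials $Q_j$ by $Q_1=1$ and $\cL Q_\cdot(x)=-xQ_\cdot(x)$. Let $\xi_1$ be the largest $x$ such that $Q_j(x)>0$ for all $j\geq1$, and let $h=Q_\cdot(\xi_1)$ and $S=\sup_x\E_x(T_0)$.

\begin{thm}[van Doorn, 1991~\cite{vD}]
\label{thm:vD}
A quasi-stationary distribution exists if and only if $\xi_1>0$. In this case $\rho(j)=\xi_1\pi_jh(j)/d_1$ is a probability measure, $\rho P_t=e^{-\xi_1t}\rho$, and $\Phi_t\delta_x\to\rho$ for all $x\geq1$. It is the only quasi-stationary distribution if and only if $S<\infty$.
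\end{thm}

\noindent\textbf{From now on we assume that $\xi_1>0$}, and we set $\gamma=d_1/\xi_1=1/\rho(1)$. We have $\rho(\kappa)=\xi_1$ and, by reversibility, $P_th=e^{-\xi_1t}h$. Summing $\rho\cL=-\xi_1\rho$ over $\{1,\ldots,k\}$ gives
\begin{align}
\label{eq:rho}
d_{k+1}\rho(k+1)=b_k\rho(k)+\xi_1\rho(>k),
\end{align}
which shows that $h$ is increasing.

\medskip\noindent
For probability measures on $\N^*$, we write $\alpha\lest\beta$ if $\alpha(f)\leq\beta(f)$ for all bounded non-decreasing $f$. We write $\alpha\lelr\beta$ if $\alpha(i)\beta(j)\geq\alpha(j)\beta(i)$ for all $i<j$, which is a stronger property. Karlin and McGregor~\cite{KM} proved that
\begin{align*}
P_t(x,i)P_t(y,j)\geq P_t(x,j)P_t(y,i)\quad\text{for all }x<y,\ i<j.
\end{align*}
By the Cauchy--Binet formula, $\Phi_t$ therefore preserves the order $\lelr$. For bounded $f$, we set
\begin{align*}
f_t(x)=\Phi_t\delta_x(f)=\frac{P_tf(x)}{C_t(x)},\qquad r_t=\frac{C_t}{C_t(1)}.
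\end{align*}
In particular $\kappa_t=-\partial_t\log C_t$.

\begin{lem}
\label{lem:mono}
Let $t>0$.
\begin{enumerate}
\item The function $C_t$ is non-decreasing and $C_t\geq e^{-d_1t}$. If $f$ is non-decreasing, so is $f_t$. The function $\kappa_t$ is non-increasing, and $\kappa_t(1)\geq\xi_1$.
\item For all $f:\N^*\to[0,1]$, all $x,y$ and all probability measures $\mu$,
\begin{gather}
\kappa_t(x)\,|f_t(x)-f_t(y)|\leq|\kappa_t(x)-\kappa_t(y)|,\label{eq:lip}\\
\|\Phi_t\mu-\rho\|_{TV}\leq4-2\,\frac{\Phi_t\mu(\kappa)+\xi_1}{\kappa_t(1)}.\label{eq:attr}
\end{gather}
\item When $t\to\infty$, $\kappa_t(x)\to\xi_1$ and $r_t(x)$ increases to $h(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from $\delta_x\lelr\delta_y$ for $x\leq y$, from $\delta_1\lelr\rho$ and from $C_t=\exp(-\int_0^t\kappa_s\,ds)$.

If $\alpha\lelr\beta$ and $\alpha(1)>0$, then $\beta\geq\frac{\beta(1)}{\alpha(1)}\alpha$, so that
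\begin{align*}
\|\alpha-\beta\|_{TV}=2\sum_i(\alpha(i)-\beta(i))_+\leq2\Big(1-\frac{\beta(\kappa)}{\alpha(\kappa)}\Big).
\end{align*}
The pair $(\Phi_t\delta_{x\wedge y},\Phi_t\delta_{x\vee y})$ gives~\eqref{eq:lip}. The pairs $(\Phi_t\delta_1,\Phi_t\mu)$ and $(\Phi_t\delta_1,\rho)$ give~\eqref{eq:attr}.

Finally $\partial_t\log r_t=\kappa_t(1)-\kappa_t\geq0$. By Theorem~\ref{thm:vD} and reversibility, $\kappa_t(x)\to\xi_1$ and
\begin{align*}
r_t(x)=\frac{\kappa_t(1)}{\kappa_t(x)}\,\frac{P_t(1,x)}{\pi_xP_t(1,1)}\longrightarrow\frac{\rho(x)}{\pi_x\rho(1)}=h(x).
\end{align*}
This proves the third point.
\end{proof}

\noindent The next lemma measures the sensitivity of $\Phi_t\eta$ to the probability measure $\eta$. We use the following notation, in which the dependence on $\eta$ is implicit:
\begin{gather*}
D_t=\frac{C_t}{\eta(C_t)},\qquad \bar f_t=\Phi_t\eta(f)=\eta(D_tf_t),\qquad R_t=\eta(D_t^2),\\
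J_t(f)=\eta\big(D_t^2(f_t-\bar f_t)\big),\qquad \Gamma_t(f,g)=\eta\big(D_t^2(f_t-\bar f_t)(g_t-\bar g_t)\big),\\
A_t=\eta\big(D_t^2(\bar\kappa_t-\kappa_t)_+\big).
\end{gather*}

\begin{lem}
\label{lem:key}
For all $\eta$ and $t>0$, the following properties hold.
\begin{enumerate}
\item $J_t(f)\geq0$ for all bounded non-decreasing $f$, and $0\leq\partial_tR_t=-2J_t(\kappa)\leq2A_t$.
\item $\eta(D_t^2|\kappa_t-\bar\kappa_t|)\leq2A_t$ and, if $0\leq f\leq1$, $\ \bar\kappa_t\,\eta(D_t^2|f_t-\bar f_t|)\leq5A_t$.
\item $\int_0^tA_s\,ds\leq2R_t$.
\item The function $\partial_t(r_t^2)$ is non-negative and non-decreasing on $\N^*$ and, if $0\leq f\leq1$, $|J_t(f)|\leq\eta(\partial_t(r_t^2))/\xi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat\eta$ be the probability measure $D_t\eta$. We repeatedly use the fact that two non-decreasing functions have a non-negative covariance under $\hat\eta$.

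\smallskip\noindent
1. The quantity $J_t(f)$ is the covariance of $D_t$ and $f_t$ under $\hat\eta$. The second assertion follows from this and from $\partial_tD_t=D_t(\bar\kappa_t-\kappa_t)$.

\smallskip\noindent
2. The first inequality is equivalent to $J_t(\kappa)\leq0$. By~\eqref{eq:lip},
\begin{align*}
\bar\kappa_t|f_t(x)-\bar f_t|&\leq(\bar\kappa_t-\kappa_t(x))_++\sum_y\hat\eta(y)\,\kappa_t(x)|f_t(x)-f_t(y)|\\
&\leq(\bar\kappa_t-\kappa_t(x))_++|\kappa_t(x)-\bar\kappa_t|+2\hat\eta\big((\bar\kappa_t-\kappa_t)_+\big).
\end{align*}
Integrate against $D_t^2\eta$. The first two terms contribute at most $3A_t$. The last one contributes $2\hat\eta(D_t)\,\hat\eta((\bar\kappa_t-\kappa_t)_+)\leq2A_t$.

\smallskip\noindent
3. For $x$ in the support of $\eta$, let $D^*_s(x)$ be the average of $D_s$ under $\eta(\cdot\mid[x,\infty))$. Then $D_s^*\geq D_s$. The function $\partial_sD_s=D_s(\bar\kappa_s-\kappa_s)$ has mean zero under $\eta$. It is non-positive on an initial segment of $\N^*$, and positive and non-decreasing after it. Hence its average over $[x,\infty)$ is at least its positive part at $x$, that is, $\partial_sD_s^*\geq(\partial_sD_s)_+$. Therefore
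\begin{align*}
A_s=\eta\big(D_s(\partial_sD_s)_+\big)\leq\tfrac12\,\partial_s\,\eta\big((D_s^*)^2\big).
\end{align*}
It remains to use Hardy's inequality $\eta((D_t^*)^2)\leq4\eta(D_t^2)$. This is a consequence of Doob's $L^2$ inequality: if $Y$ has law $\eta$, then $D_t^*(Y)\leq\sup_k\E(D_t(Y)\mid Y\wedge k)$.

\smallskip\noindent
4. The function $v=(\kappa_t(1)-\kappa_t)/\xi_1$ is non-negative and non-decreasing, and $\partial_t(r_t^2)=2\xi_1r_t^2v$. By~\eqref{eq:lip}, $|f_t-f_t(1)|\leq v$. Since $D_t\leq r_t$, we obtain
\begin{align*}
|J_t(f)|\leq\hat\eta(D_tv)+\hat\eta(D_t)\hat\eta(v)\leq2\eta(D_t^2v)\leq2\eta(r_t^2v).
\end{align*}
This is the claimed bound.
\end{proof}

\section{Approximation of the minimal quasi-stationary distribution}
\label{sec:FV}

Fix $N\geq2$ and set $\theta=1/(N-1)$. The system $(X^1,\ldots,X^N)$ consists of $N$ particles moving independently like $X$, except that a particle which hits $0$ is immediately moved to the position of another one, chosen uniformly. Its generator is
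\begin{align*}
\cL^NF(x)=\sum_i\cL_iF(x)+\theta\sum_{i\neq j}\kappa(x_i)\,F(\sigma_{ij}x),\qquad x\in(\N^*)^N,
\end{align*}
where $\cL_i$ acts on $x_i$ and $\sigma_{ij}$ replaces $x_i$ by $x_j$. This chain is irreducible. It does not explode, because the rate of these \textit{rebirths} is at most $Nd_1$. We denote its empirical distribution at time $t$ by $\mu_t^N$.

\medskip\noindent
The system was studied in~\cite{BHM} for Brownian motion and in~\cite{FM} on countable spaces. Theorem~3.1 of~\cite{V} is proved under one of the following assumptions.
\begin{description}
\item[H1.] $\cL\phi\leq-\lambda\phi+C$ for some $\lambda>d_1$ and some positive $\phi$ tending to infinity.
\item[H2.] $S<\infty$.
\end{description}
It states that the system is ergodic, for $N>\lambda/(\lambda-d_1)$ under H1 and for $N\geq2$ under H2, and that $\cX^N\to\rho$ in law. Under H1 it also gives
\begin{align}
\label{eq:old}
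\E\,\cX^N(\phi)\leq\frac{C}{\lambda-d_1N/(N-1)}.
\end{align}

\medskip\noindent
Convergence for Galton-Watson processes is due to~\cite{AFGJ}. Under a general form of H1, Champagnat and Villemonais~\cite{CV} obtained a rate $N^{-\alpha}$ with $\alpha<1/2$, and convergence for test functions that are $o(\phi)$. When the conditioned process converges uniformly in its initial law, as it does under H2, Cloez and Corujo~\cite{CC} obtained time-uniform errors of order $N^{-1/2}$ and a bias $O(1/N)$, following Rousset~\cite{R}. The asymptotic variance on finite spaces is computed in~\cite{LPR}.

Without Lyapunov functions, the convergence $\cX^N\to\rho$ was proved by Tough~\cite{T1} for Brownian motion with negative drift, and he has announced it for general one-dimensional diffusions~\cite{T2}. The idea that a lower bound on the rebirth rate identifies the limit comes from~\cite{T1}. Weak convergence is thus the expected part of what follows. Our contribution is the comparison with $\rho$ for each $N$ and its quantitative consequences.

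\begin{thm}
\label{thm:main}
Assume only that $\xi_1>0$. For every $N\geq2$, the particle system is exponentially ergodic, and the mean $m^N=\E\cX^N$ of its empirical stationary distribution satisfies
\begin{align}
\label{eq:dom}
m^N\lest\rho\qquad\text{and}\qquad m^N(k)\leq\gamma\rho(k),\quad\forall k\geq1.
\end{align}
Moreover, for every $\phi\geq0$ such that $\rho(\phi)<\infty$,
\begin{align}
\label{eq:L1}
\E\sum_{k\geq1}\phi(k)\,|\cX^N(k)-\rho(k)|\xrightarrow[N\to\infty]{}0.
\end{align}
\end{thm}

\noindent Let $\lambda_N=m^N(\kappa)$ be the stationary rebirth rate of one particle. By~\eqref{eq:dom} we have $\lambda_N\geq\xi_1$, so that
\begin{align*}
\delta_N:=\frac{N}{N-1}\,\frac{\lambda_N}{\xi_1}-1\geq\frac1{N-1}.
\end{align*}
For $x>\xi_1$, let $M(x)$ be the largest of the values $Q_1(x),Q_2(x),\ldots$ that precede the first non-positive one.

\begin{thm}
\label{thm:bias}
Assume that $\xi_1>0$.
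\begin{enumerate}
\item For all $N\geq2$, all $f:\N^*\to[0,1]$ and all $x>\xi_1$,
\begin{gather}
\frac2{d_1}(\lambda_N-\xi_1)\leq\|m^N-\rho\|_{TV}\leq600\,\gamma\,\delta_N,\label{eq:TV}\\
\E\big[(\cX^N(f)-\rho(f))^2\big]\leq601\,\gamma\,\delta_N,\label{eq:MSE}\\
\delta_N\leq\frac{x}{\xi_1}-1+\frac{\gamma M(x)}{N-1}.\label{eq:cut}
\end{gather}
\item If $\rho(h^2)=\infty$, then $N(\lambda_N-\xi_1)\to\infty$ and $N\|m^N-\rho\|_{TV}\to\infty$.
\item If $\rho(h^2)<\infty$, then for all $N\geq2$
\begin{align}
\label{eq:1/N}
\|m^N-\rho\|_{TV}\leq\frac{4\gamma\,(\rho(h^2)-1)}{N-1}.
\end{align}
Moreover, with $u_s=e^{\xi_1s}C_s$, the following convergence holds in total variation:
\begin{align}
\label{eq:beta}
N(m^N-\rho)\xrightarrow[N\to\infty]{}\beta:=2\xi_1\int_0^\infty\rho(u_s^2)\big(\rho-\Phi_s(u_s\rho)\big)\,ds.
\end{align}
The density $w=\beta/\rho$ is non-increasing, and $w(1)=\rho(h^2)/\rho(h)^2-1>0$.
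\end{enumerate}
In particular, $\|m^N-\rho\|_{TV}$ and $\lambda_N-\xi_1$ always have the same order as $N\to\infty$. This order is $1/N$ if and only if $\sum_j\pi_jQ_j(\xi_1)^3<\infty$.
\end{thm}

\noindent The comparison also holds out of equilibrium. It identifies the initial laws for which the approximation is uniform in time.

\begin{thm}
\label{thm:time}
Assume that $\xi_1>0$ and that the initial positions are i.i.d.\ with law $\mu$. Then
\begin{align}
\label{eq:domt}
\E\mu_t^N\lest\Phi_t\mu,\quad\forall N\geq2,\ \forall t\geq0.
\end{align}
Moreover, $\sup_{t\geq0}\E\|\mu^N_t-\Phi_t\mu\|_{TV}\to0$ as $N\to\infty$ if and only if $\Phi_t\mu\to\rho$ as $t\to\infty$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} and Fatou's lemma show that $\E\cX^N(\phi)\to\rho(\phi)$ for every $\phi\geq0$. Hence the class of test functions in~\eqref{eq:L1} cannot be enlarged, and for non-decreasing $\phi$ we have exactly $\sup_N\E\cX^N(\phi)=\rho(\phi)$. Under H1, letting $N\to\infty$ in~\eqref{eq:old} gives $\rho(\phi)\leq C/(\lambda-d_1)$. So~\eqref{eq:L1} applies to the Lyapunov function itself and, when this function is non-decreasing, \eqref{eq:dom} improves~\eqref{eq:old} for every $N$.
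\end{rem}

\begin{rem}
We have not optimized the numerical constants. When $\rho(h^2)=\infty$, we do not claim that~\eqref{eq:cut} always gives the true order of $\delta_N$, although it does in Subsection~\ref{sec:drift}. We also leave open whether $m^N\lelr\rho$, which holds to first order by~\eqref{eq:beta}, and whether $m^N$ increases with $N$.
\end{rem}

\noindent Subsection~\ref{sec:rep} contains the representation on which everything is based. The three theorems are then proved in Subsections~\ref{sec:pfmain} to~\ref{sec:pftime}.

\subsection{The particles as a sample from a diffusion}
\label{sec:rep}

For a $C^2$ function $\Psi$ of finitely many of the coordinates $\eta_x=\eta(\{x\})$, we set
\begin{align*}
\cG\Psi(\eta)&=\sum_x\big((\eta\cL)_x+\eta(\kappa)\eta_x\big)\partial_x\Psi+\theta\,\eta(\kappa)\,\Delta\Psi,\\
\Delta&=\sum_x\eta_x\partial_x^2-\sum_{x,y}\eta_x\eta_y\partial_x\partial_y=\sum_{x<y}\eta_x\eta_y(\partial_x-\partial_y)^2.
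\end{align*}
The first order part of $\cG$ generates the flow $\Phi_t$. The second order part is Wright-Fisher resampling, at a speed proportional to the current absorption rate.

That a Moran model can be a sample from a diffusion is classical in the neutral case~\cite{DK}, and the Poisson representation of~\cite{GC} is in the same spirit. Interpolation along $\Phi_t$ is also a standard device, see~\cite{DM,R}. Its advantage here is that, for the diffusion, the error term has a sign.

\begin{prop}
\label{prop:rep}
Inequality~\eqref{eq:domt} holds. Moreover, for each $N\geq2$, there is a random probability measure $\eta$ on $\N^*$ with the following properties.
\begin{enumerate}
\item[(a)] $\E\,\cG\Psi(\eta)=0$ for all $\Psi$ as above.
\item[(b)] The particle system is positive recurrent, with invariant law $\E(\eta^{\otimes N})$.
\item[(c)] $\E(\Phi_t\eta)\lest\rho$ for all $t\geq0$.
\item[(d)] For all bounded $f,g$, all $G\in C^2(\R^2)$ and all $t\geq0$,
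\begin{align}
\label{eq:id}
\E\,G(\eta(g),\eta(f))=\E\,G(\bar g_t,\bar f_t)+\theta\int_0^t\E\big[\eta(\kappa)H_s\big]\,ds,
\end{align}
where, the partial derivatives of $G$ being evaluated at $(\bar g_s,\bar f_s)$,
\begin{align*}
H_s=-2G_1J_s(g)-2G_2J_s(f)+G_{11}\Gamma_s(g,g)+2G_{12}\Gamma_s(g,f)+G_{22}\Gamma_s(f,f).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
In Steps 1 to 3 we replace $b_n$ by $0$ and work on $\{1,\ldots,n\}$, adding a superscript $(n)$ only when needed. The Karlin--McGregor inequality, and hence the first point of Lemma~\ref{lem:key}, remain valid for this finite chain.

\medskip\noindent\textit{Step 1. Construction of the diffusion.}\\
The operator $\cG$ satisfies the positive maximum principle on the simplex. Indeed, $\Phi_t$ preserves the simplex, and one can move in both directions $\pm(\delta_x-\delta_y)$ whenever $\eta_x\eta_y>0$. Also $\cG1=0$. By~\cite[Chapter~4, Theorem~5.4]{EK}, the martingale problem for $\cG$ has a solution $(\eta_t)_{t\geq0}$ starting from any given point $\mu$. We do not need uniqueness. Taking a limit point of the time averages of the laws of $\eta_t$, we also obtain a random element $\eta^{(n)}$ of the simplex such that $\E\,\cG\Psi(\eta^{(n)})=0$ for all $\Psi\in C^2$.

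\medskip\noindent\textit{Step 2. The sampling identity.}\\
For a function $F$ of $N$ positions, let $\tilde F(\eta)=\eta^{\otimes N}(F)$. This is a homogeneous polynomial of degree $N$. The first order part of $\cG$ maps it to $\eta^{\otimes N}(\sum_i\cL_iF)+N\eta(\kappa)\tilde F$, and
\begin{align*}
\Delta\tilde F=\sum_{i\neq j}\eta^{\otimes N}(F\circ\sigma_{ij})-N(N-1)\tilde F.
\end{align*}
Since $\theta N(N-1)=N$, the two multiples of $\eta(\kappa)\tilde F$ cancel in $\cG\tilde F$. Since $F\circ\sigma_{ij}$ does not depend on $x_i$, we have $\eta(\kappa)\,\eta^{\otimes N}(F\circ\sigma_{ij})=\eta^{\otimes N}(\kappa(x_i)F\circ\sigma_{ij})$. Therefore
\begin{align}
\label{eq:inter}
\cG\tilde F=\widetilde{\cL^NF}.
\end{align}
It follows that $\E(\eta_t^{\otimes N})$ solves the forward equation of the finite particle system. It is thus the law at time $t$ of this system started from $\mu^{\otimes N}$.

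\medskip\noindent\textit{Step 3. The comparison on a finite space.}\\
The function $\bar f_s=\eta(P_sf)/\eta(C_s)$ of $\eta$ satisfies
\begin{align*}
\partial_x\bar f_s=D_s(x)(f_s(x)-\bar f_s),\qquad\partial_x^2\bar f_s=-2D_s(x)^2(f_s(x)-\bar f_s).
\end{align*}
On functions that are homogeneous of degree $0$, the operator $\Delta$ reduces to $\sum_x\eta_x\partial_x^2$. Hence $\Delta[G(\bar g_s,\bar f_s)]=H_s$. As the first order part of $\cG$ generates the flow, we get
\begin{align}
\label{eq:gen}
(\cG-\partial_s)\,G(\bar g_s,\bar f_s)=\theta\,\eta(\kappa)H_s.
\end{align}
This proves~\eqref{eq:id} for $\eta^{(n)}$.

Let now $f$ be non-decreasing and $G(u,v)=v$, so that $H_s=-2J_s(f)\leq0$. By~\eqref{eq:gen}, the function $u\mapsto\E\,\Phi_{t-u}\eta_u(f)$ is non-increasing on $[0,t]$. With Step~2, this gives~\eqref{eq:domt} for the finite chain. By~\eqref{eq:id}, the function $t\mapsto\E\,\Phi_t\eta^{(n)}(f)$ is non-decreasing. By the Perron--Frobenius theorem its limit is $\rho^{(n)}(f)$, where $\rho^{(n)}$ is the quasi-stationary distribution of the finite chain.

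Let us check that $\rho^{(n)}\lest\rho$. We have $\rho^{(n)}\propto\pi h_n$, with $h_n>0$ and $\cL^{(n)}h_n=-\xi^{(n)}h_n$. Since $h$ is increasing, $\cL^{(n)}h\leq-\xi_1h$, and integration against $\rho^{(n)}$ yields $\xi^{(n)}\geq\xi_1$. For $k<n$, a summation by parts then gives
\begin{align*}
b_k\pi_k\big(h_n(k)h(k+1)-h_n(k+1)h(k)\big)=(\xi^{(n)}-\xi_1)\sum_{j\leq k}\pi_jh_n(j)h(j)\geq0.
\end{align*}
Hence $\rho^{(n)}\lelr\rho$, and we conclude that
\begin{align}
\label{eq:domn}
\E\big(\Phi^{(n)}_t\eta^{(n)}\big)\lest\rho,\quad\forall t\geq0.
\end{align}

\medskip\noindent\textit{Step 4. Removal of the truncation.}\\
Start the truncated objects from the image of $\mu$ under $x\mapsto x\wedge n$. They can be coupled with the original ones until level $n$ is reached, so that~\eqref{eq:domt} follows from non-explosion.

By~\eqref{eq:domn} at $t=0$, the laws of the $\eta^{(n)}$ are tight for the total variation topology. Let $\eta$ be a limit in law along a subsequence. We have $P^{(n)}_sf\to P_sf$ pointwise and boundedly, and $C^{(n)}_s\geq e^{-d_1s}$. All the quantities in (a), (c) and (d) are therefore bounded for $s\leq t$ and pass to the limit. Finally, (a) and~\eqref{eq:inter} give $\E(\eta^{\otimes N})(\cL^NF)=0$ for all finitely supported $F$. An irreducible non-explosive chain whose balance equations have a probability solution is positive recurrent with this invariant law~\cite[Theorem~3.5.3]{No}. This proves (b).
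\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: domination and ergodicity}
\label{sec:pfmain}

\textit{Step 1. The two inequalities.}\\
By (b) we have $m^N=\E\eta$, so that $m^N\lest\rho$ is property (c) at $t=0$. Property (a) with $\Psi=\eta_1+\cdots+\eta_k$ gives
\begin{align*}
d_{k+1}m^N(k+1)=b_km^N(k)+\E\big[\eta(\kappa)\,\eta(>k)\big]\leq b_km^N(k)+\gamma\xi_1\rho(>k).
\end{align*}
Since $m^N(1)\leq1=\gamma\rho(1)$, an induction using~\eqref{eq:rho} yields $m^N\leq\gamma\rho$.

\medskip\noindent\textit{Step 2. Exponential ergodicity.}\\
The case $S<\infty$ is treated for all $N\geq2$ in~\cite[Subsection~3.2]{V}. Assume that $S=\infty$. Then $C_t(y)\to1$ as $y\to\infty$ for every $t$, since otherwise $\sup_yC_t(y)<1$ and the Markov property would give $S<\infty$.

Let $W(x)=\sum_ih(x_i)$. For a configuration $x$ with empirical distribution $\mu$, we have $\delta_x\leq N^N\mu^{\otimes N}$. Inequality~\eqref{eq:domt} extends to $h$ by monotone convergence, so that
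\begin{align*}
\E_xW(X^1_t,\ldots,X^N_t)\leq N^{N+1}\,\frac{e^{-\xi_1t}\mu(h)}{\mu(C_t)}\leq\frac{N^{N+1}e^{-\xi_1t}}{C_t(\max_ix_i)}\,W(x).
\end{align*}
Fix $t$ such that $N^{N+1}e^{-\xi_1t}\leq1/4$. The right hand side is finite, and it is at most $W(x)/2$ outside a finite set. The chain observed at the multiples of $t$ is thus geometrically ergodic~\cite[Theorem~15.0.1]{MT}. This suffices, because the total variation distance to equilibrium is non-increasing in time.

\medskip\noindent\textit{Step 3. Convergence.}\\
Inequalities~\eqref{eq:MSE} and~\eqref{eq:cut}, whose proofs below do not use this step, imply that $\E|\cX^N(k)-\rho(k)|\to0$ for each $k$. This expectation is at most $(1+\gamma)\rho(k)$, so~\eqref{eq:L1} follows by dominated convergence.

\subsection{Proof of Theorem~\ref{thm:bias}: the bias via the rebirth rate}
\label{sec:pfbias}

\textit{Step 1. A formula for $\lambda_N$.}\\
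Property (c) gives $\E\bar\kappa_t\geq\xi_1$. By~\eqref{eq:attr},
\begin{align}
\label{eq:conv}
\E\|\Phi_t\eta-\rho\|_{TV}\leq4\big(1-\xi_1/\kappa_t(1)\big)\xrightarrow[t\to\infty]{}0.
\end{align}
We may therefore let $t\to\infty$ in the first term of the right hand side of~\eqref{eq:id}. Take $g=\kappa$ and $G(u,v)=u$. Then $H_s=\partial_sR_s\geq0$ and $R_0=1$. Setting $R_\infty=\lim_tR_t$, we obtain
\begin{align}
\label{eq:flux}
\lambda_N-\xi_1=\theta\,\E\big[\eta(\kappa)(R_\infty-1)\big],\quad\text{that is,}\quad\theta\,\E\big[\eta(\kappa)R_\infty\big]=\xi_1\delta_N.
\end{align}

\medskip\noindent\textit{Step 2. Proof of~\eqref{eq:TV} and~\eqref{eq:MSE}.}\\
The lower bound in~\eqref{eq:TV} is the inequality $\|m^N-\rho\|_{TV}\geq2(m^N(1)-\rho(1))$. For the upper bound, the difficulty is that Lemma~\ref{lem:key} controls $J_s(f)$ by $A_s$ only after multiplication by $\bar\kappa_s$. We therefore insert the $C^2$ weight
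\begin{align*}
\psi(u)=1-(1-u/\xi_1)_+^3.
\end{align*}
It satisfies $\psi(\xi_1)=1$ and, for $u\geq0$,
\begin{align*}
0\leq\psi(u)\leq1\wedge\frac{3u}{\xi_1},\qquad|\psi'(u)|\leq\frac3{\xi_1},\qquad|\psi''(u)|\leq\frac6{\xi_1^2}.
\end{align*}
Let $0\leq f\leq1$, and let $\varphi$ be a $C^2$ function with $|\varphi|,|\varphi'|,|\varphi''|\leq1$ on $[0,1]$. We apply~\eqref{eq:id} with $g=\kappa$ and $G(u,v)=\psi(u)\varphi(v)$. The first two points of Lemma~\ref{lem:key} give
\begin{gather*}
2|J_s(\kappa)|\leq2A_s,\qquad\Gamma_s(\kappa,\kappa)\leq2d_1A_s,\qquad|\Gamma_s(\kappa,f)|\leq2A_s,\\
\bar\kappa_s\big(2|J_s(f)|+\Gamma_s(f,f)\big)\leq15A_s.
\end{gather*}
Hence $|H_s|\leq(6+12\gamma+12+45)A_s/\xi_1\leq75\gamma A_s/\xi_1$. By the third point of the same lemma, \eqref{eq:conv} and~\eqref{eq:flux},
\begin{align*}
\Big|\E\big[\psi(\eta(\kappa))\varphi(\eta(f))\big]-\varphi(\rho(f))\Big|\leq\frac{150\gamma}{\xi_1}\,\theta\,\E\big[\eta(\kappa)R_\infty\big]=150\gamma\delta_N.
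\end{align*}
The choice $\varphi=1$ gives $\E[1-\psi(\eta(\kappa))]\leq150\gamma\delta_N$. Since $1-\psi\geq0$, we can remove the weight:
\begin{align}
\label{eq:weak}
\big|\E\varphi(\eta(f))-\varphi(\rho(f))\big|\leq300\gamma\delta_N.
\end{align}
Taking $\varphi(v)=v$ and the supremum over $f$ proves~\eqref{eq:TV}. Taking $\varphi(v)=(v-\rho(f))^2/2$ bounds $\E[(\eta(f)-\rho(f))^2]$ by $600\gamma\delta_N$. By (b), $\cX^N$ is the empirical distribution of $N$ i.i.d.\ draws from $\eta$. This adds a variance of at most $1/(4N)\leq\delta_N$ and proves~\eqref{eq:MSE}.

\medskip\noindent\textit{Step 3. Proof of~\eqref{eq:cut}.}\\
Let $k$ be the first index such that $Q_k(x)\leq0$, and let $g=Q_\cdot(x)\one_{\{1,\ldots,k-1\}}$. Then
\begin{align*}
\cL g\geq-xg,\qquad\eta(\kappa)\leq d_1\eta(g),\qquad\eta(g^2)\leq M(x)\eta(g).
\end{align*}
For $\varepsilon>0$, let $\Psi=\log(\eta(g)+\varepsilon)$ and $p=\eta(g)/(\eta(g)+\varepsilon)$. We have
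\begin{align*}
\cG\Psi&=\frac{\eta(\cL g)+\eta(\kappa)\eta(g)}{\eta(g)+\varepsilon}-\theta\eta(\kappa)\frac{\eta(g^2)-\eta(g)^2}{(\eta(g)+\varepsilon)^2}\\
&\geq-x+\eta(\kappa)(p+\theta p^2)-\theta d_1M(x).
\end{align*}
When $\varepsilon\to0$, $p$ tends to $1$ on the event $\{\eta(\kappa)>0\}$. Property (a) thus gives $(1+\theta)\lambda_N\leq x+\theta d_1M(x)$, which is~\eqref{eq:cut}.

Letting $N\to\infty$ and then $x\downarrow\xi_1$ shows that $\delta_N\to0$. By~\eqref{eq:weak} and Scheff\'e's lemma, $\E\|\eta-\rho\|_{TV}\to0$ as $N\to\infty$.

\medskip\noindent\textit{Step 4. The case $\rho(h^2)=\infty$.}\\
For fixed $t$, $R_t=\eta(r_t^2)/\eta(r_t)^2$ is a bounded continuous function of $\eta$. Hence~\eqref{eq:flux} implies
\begin{align*}
\liminf_{N\to\infty}N(\lambda_N-\xi_1)\geq\xi_1\Big(\frac{\rho(r_t^2)}{\rho(r_t)^2}-1\Big).
\end{align*}
Recall that $r_t\uparrow h$. If $\rho(h)<\infty$, the right hand side tends to infinity with $t$. If $\rho(h)=\infty$, the bound $\rho(r_t)\leq h(k)+\sqrt{\rho(>k)\rho(r_t^2)}$ shows that $\liminf_t\rho(r_t^2)/\rho(r_t)^2\geq1/\rho(>k)$ for every $k$, and the conclusion is the same. With~\eqref{eq:TV}, this proves the second point of the theorem.

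\medskip\noindent\textit{Step 5. The case $\rho(h^2)<\infty$.}\\
The map $f\mapsto J_s(f)$ is the signed measure $J_s=R_s(\Phi_s(D_s\eta)-\Phi_s\eta)$, which has total mass zero. The last point of Lemma~\ref{lem:key} and the inequality $m^N\lest\rho$ give
\begin{align*}
\E\big[\eta(\kappa)\|J_s\|_{TV}\big]\leq2\gamma\,m^N\big(\partial_s(r_s^2)\big)\leq2\gamma\,\rho\big(\partial_s(r_s^2)\big).
\end{align*}
This bound does not depend on $N$, and its integral over $s>0$ is $2\gamma(\rho(h^2)-1)$. By~\eqref{eq:id} and~\eqref{eq:conv},
\begin{align*}
m^N-\rho=-2\theta\int_0^\infty\E\big[\eta(\kappa)J_s\big]\,ds,
\end{align*}
which proves~\eqref{eq:1/N}.

For fixed $s$, $J_s$ is a bounded continuous function of $\eta$ in total variation, and $D_s=u_s$ when $\eta=\rho$. So~\eqref{eq:beta} follows by dominated convergence. Since $u_s$ is non-decreasing, $\rho\lelr u_s\rho$. Hence $\rho\lelr\Phi_s(u_s\rho)$, and $w$ is non-increasing. Finally, with $R_s$ evaluated at $\eta=\rho$,
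\begin{align*}
\xi_1w(1)=\beta(\kappa)=\xi_1\int_0^\infty\partial_sR_s\,ds=\xi_1\Big(\frac{\rho(h^2)}{\rho(h)^2}-1\Big),
\end{align*}
which is positive because $h$ is not constant.

In both cases $\liminf_NN(\lambda_N-\xi_1)>0$, so that $\delta_N=O(\lambda_N-\xi_1)$. The last assertion of the theorem now follows from~\eqref{eq:TV}.

\subsection{Proof of Theorem~\ref{thm:time}: uniformity in time}
\label{sec:pftime}

Inequality~\eqref{eq:domt} was proved in Proposition~\ref{prop:rep}. Assume first that the convergence is uniform in time. By ergodicity, $\limsup_t\|\Phi_t\mu-m^N\|_{TV}$ then tends to $0$ as $N\to\infty$. Since $m^N\to\rho$, we get $\Phi_t\mu\to\rho$.

Conversely, assume that $\Phi_t\mu\to\rho$. We use the finite time estimate of~\cite[Theorem~2.2]{V14}, which reads, for all $u,t\geq0$ and all bounded $f$,
\begin{align}
\label{eq:V14}
\E\big|\mu^N_{u+t}(f)-\Phi_t\mu^N_u(f)\big|\leq\frac{2(1+\sqrt2)\,e^{d_1t}\|f\|_\infty}{\sqrt N}.
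\end{align}
By compactness, it is enough to consider a sequence of times $t_N$ converging in $[0,\infty]$. Then $\Phi_{t_N}\mu$ converges to a probability measure, and by Scheff\'e's lemma it suffices to show that $\E|\mu^N_{t_N}(k)-\Phi_{t_N}\mu(k)|\to0$ for each $k$. If $t_N$ is bounded, this follows from~\eqref{eq:V14} with $u=0$ and the law of large numbers.

If $t_N\to\infty$, fix $t>0$ and set $\nu_N=\mu^N_{t_N-t}$. By~\eqref{eq:V14} and~\eqref{eq:domt},
\begin{align*}
\liminf_N\E\,\Phi_t\nu_N(\kappa)=\liminf_N\E\,\mu^N_{t_N}(\kappa)\geq\lim_N\Phi_{t_N}\mu(\kappa)=\xi_1.
\end{align*}
Using~\eqref{eq:attr} and~\eqref{eq:V14} again, we obtain
\begin{align*}
\limsup_N\E|\mu^N_{t_N}(k)-\rho(k)|\leq4\big(1-\xi_1/\kappa_t(1)\big).
\end{align*}
Letting $t\to\infty$ ends the proof.

\section{The bias of the particle system in three cases}
\label{sec:ex}

We now apply Theorem~\ref{thm:bias} to the two models simulated in~\cite[Section~4]{V}, and then to constant rates.

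\subsection{The linear case}

Let $b_i=i$ and $d_i=2i$. Then $\xi_1=1$, $h(i)=i$ and $\rho(i)=2^{-i}$, so that $w(1)=6/4-1=1/2$. We claim that $w(2)<0$. By reversibility,
\begin{align*}
w(x)=2\int_0^\infty\Big(\rho(u_s^2)-e^s\,\frac{P_s(hu_s)(x)}{x}\Big)ds.
\end{align*}
Set $z=e^{-s}$. The generating function of $X_s$ under $\P_x$ is $F_s^x$, where
\begin{align*}
F_s(v)=1-\frac{z(1-v)}{1+(1-z)(1-v)}.
\end{align*}
With $q_s=F_s(0)$, we have $u_s(y)=(1-q_s^y)/z$ and
\begin{align*}
\frac{P_s(hu_s)(x)}x=1-\frac{q_sF_s'(q_s)}z\,q_{2s}^{x-1},\qquad\frac{q_sF_s'(q_s)}z=\frac{2(1-z)(2-z)}{(2-z^2)^2}.
\end{align*}
Since $1-q_{2s}=z^2/(2-z^2)$, we obtain
\begin{align*}
w(1)-w(2)=4\int_0^1\frac{(1-z)(2-z)}{(2-z^2)^3}\,dz=\frac14+\frac{\log(1+\sqrt2)}{2\sqrt2}>\frac12.
\end{align*}
As $w$ is non-increasing, $\beta$ is positive only at $1$. Its total mass is zero, so $\|\beta\|_{TV}=2\beta(1)=1/2$ and
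\begin{align*}
\|\E\cX^N-\rho\|_{TV}\sim\frac1{2N}.
\end{align*}
Table~1 of~\cite{V} reports $5.0\times10^{-3}$ for $N=10^2$ and $5.1\times10^{-4}$ for $N=10^3$. Its entry $2.3\times10^{-5}$ for $N=10^4$ is below our prediction, but it has the order of magnitude of the simulation error stated there.

\subsection{The logistic case}

Logistic processes satisfy H2. Under this assumption, $\Phi_t\mu$ converges to $\rho$ exponentially fast and uniformly in $\mu$~\cite{MSV}. Hence $\log h(x)=\int_0^\infty(\kappa_t(1)-\kappa_t(x))\,dt$ is bounded, and $\rho(h^2)<\infty$. For every process satisfying H2, the bias is therefore equivalent to $\|\beta\|_{TV}/N$. Since $w\leq w(1)$ and $\rho(w)=0$, the constant satisfies
\begin{align*}
2\rho(1)\,\frac{\mathrm{Var}_\rho(h)}{\rho(h)^2}\leq\|\beta\|_{TV}\leq2\,\frac{\mathrm{Var}_\rho(h)}{\rho(h)^2}.
\end{align*}

\subsection{The case of constant rates}
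\label{sec:drift}

Let $b_i=b$ and $d_i=d>b$ for $i\geq2$, and set $q=\sqrt{d/b}$.

\medskip\noindent
We first show that H1 does not imply a bias of order $1/N$. Take $\zeta\in(1,q)$, $\xi=b+d-b\zeta-d/\zeta$ and $d_1=\xi+b_1(\zeta-1)$. Then $Q_j(\xi)=\zeta^{j-1}$ is a positive eigenfunction in $\ell^2(\pi)$, so that $\xi=\xi_1$. For small $b_1$ we have $d_1<(\sqrt d-\sqrt b)^2$, and H1 holds with $\phi(j)=q^j$. However, $\rho(h^2)$ is finite only when $\zeta^3<d/b$.

\medskip\noindent
Consider now the pure drift process, $b_1=b$ and $d_1=d$, which satisfies neither H1 nor H2. Here $\xi_1=(\sqrt d-\sqrt b)^2$ and $\rho(j)\propto jq^{-j}$. A cut-off computation of Brunet and Derrida~\cite{BD} predicts that $\lambda_N-\xi_1$ has order $(\log N)^{-2}$. We show that the total variation bias has this order:
\begin{align}
\label{eq:drift}
\|\E\cX^N-\rho\|_{TV}\asymp(\log N)^{-2}.
\end{align}
Let $x_k=b+d-2\sqrt{bd}\cos(\pi/k)$, so that $x_k-\xi_1\asymp k^{-2}$ and
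\begin{align*}
Q_j(x_k)=q^{j-1}\frac{\sin(j\pi/k)}{\sin(\pi/k)}\in[1,kq^k]\quad\text{for }1\leq j<k,\qquad Q_k(x_k)=0.
\end{align*}
The upper bound in~\eqref{eq:drift} follows from~\eqref{eq:TV} and~\eqref{eq:cut} with $k=\lfloor\frac12\log_qN\rfloor$.

For the lower bound, take $k=\lceil2\log_qN\rceil$ and $g=Q_\cdot(x_k)\one_{\{1,\ldots,k-1\}}$. For a configuration $y$ with empirical distribution $\mu$, let $Z=\sum_ig(y_i)$ and $F=\log(1+Z)$. We bound the increment of $F$ by $\log(1+kq^k)$ for the jumps $k\to k-1$, and by its linearization for all other jumps. This gives
\begin{align*}
\cL^NF\leq\frac Z{1+Z}\big((1+\theta)\mu(\kappa)-x_k\big)+dN\mu(k)\log(1+kq^k).
\end{align*}
As $F$ and the jump rates are bounded, the left hand side has mean zero in equilibrium. Moreover $Z\geq N$ unless some particle lies in $[k,\infty)$, and $Nm^N([k,\infty))\leq N\rho([k,\infty))=O(k/N)$ by~\eqref{eq:dom}. Hence $(1+\theta)\lambda_N\geq x_k-O(k^2/N)$, and~\eqref{eq:TV} concludes the proof of~\eqref{eq:drift}.

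\begin{thebibliography}{99}

\bibitem{AFGJ} A.~Asselah, P.~A. Ferrari, P.~Groisman and M.~Jonckheere. Fleming-Viot selects the minimal quasi-stationary distribution: the Galton-Watson case. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52, 2016.

\bibitem{BD} \'E.~Brunet and B.~Derrida. The flux of particles in a one-dimensional Fleming-Viot process. arXiv:2601.16029, 2026.

\bibitem{BHM} K.~Burdzy, R.~Ho{\l}yst and P.~March. A Fleming-Viot particle representation of the Dirichlet Laplacian. \textit{Comm. Math. Phys.}, 214, 2000.

\bibitem{CV} N.~Champagnat and D.~Villemonais. Convergence of the Fleming-Viot process toward the minimal quasi-stationary distribution. \textit{ALEA}, 18, 2021.

\bibitem{CC} B.~Cloez and J.~Corujo. Uniform in time propagation of chaos for a Moran model. \textit{Stochastic Process. Appl.}, 154, 2022.

\bibitem{DM} P.~Del Moral and L.~Miclo. A Moran particle system approximation of Feynman-Kac formulae. \textit{Stochastic Process. Appl.}, 86, 2000.

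\bibitem{DK} P.~Donnelly and T.~G. Kurtz. A countable representation of the Fleming-Viot measure-valued diffusion. \textit{Ann. Probab.}, 24, 1996.

\bibitem{vD} E.~A. van Doorn. Quasi-stationary distributions and convergence to quasi-stationarity of birth-death processes. \textit{Adv. in Appl. Probab.}, 23, 1991.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \textit{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FM} P.~A. Ferrari and N.~Mari\'c. Quasi stationary distributions and Fleming-Viot processes in countable spaces. \textit{Electron. J. Probab.}, 12, 2007.

\bibitem{GC} C.~W. Gardiner and S.~Chaturvedi. The Poisson representation I. \textit{J. Stat. Phys.}, 17, 1977.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence properties of birth and death processes. \textit{Pacific J. Math.}, 9, 1959.

\bibitem{LPR} T.~Leli\`evre, L.~Pillaud-Vivien and J.~Reygner. Central limit theorem for stationary Fleming-Viot particle systems in finite spaces. \textit{ALEA}, 15, 2018.

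\bibitem{MSV} S.~Mart\'inez, J.~San Mart\'in and D.~Villemonais. Existence and uniqueness of a quasistationary distribution for Markov processes with fast return from infinity. \textit{J. Appl. Probab.}, 51, 2014.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. \textit{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{No} J.~R. Norris. \textit{Markov Chains}. Cambridge University Press, 1997.

\bibitem{R} M.~Rousset. On the control of an interacting particle estimation of Schr\"odinger ground states. \textit{SIAM J. Math. Anal.}, 38, 2006.

\bibitem{T1} O.~Tough. Selection principle for the Fleming-Viot process with drift $-1$. arXiv:2306.03585, 2023.

\bibitem{T2} O.~Tough. General selection principle for the Fleming-Viot process. Abstract of a talk, SMAI 2025.

\bibitem{V14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \textit{ESAIM Probab. Stat.}, 18, 2014.

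\bibitem{V} D.~Villemonais. Minimal quasi-stationary distribution approximation for a birth and death process. \textit{Electron. J. Probab.}, 20, 2015. We follow the numbering of arXiv:1404.6648.

\end{thebibliography}

\end{document}
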